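# Near-Perfect Bottleneck Plane Matchings

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $P$ be a set of $n$ points in the plane, with $n$ even, and let $\lambda^*$ be the least possible length of the longest edge in a plane perfect matching of $P$. Computing $\lambda^*$ is NP-hard. The algorithms in Biniaz's thesis find plane matchings with $n/5$ edges of length at most $\lambda^*$, or with $2n/5$ edges of length at most $(\sqrt2+\sqrt3)\lambda^*$.

For every fixed $\varepsilon>0$, we find in $O(n\log n)$ time a plane matching with $(1-\varepsilon)n/2$ edges of length at most $\lambda^*$. In $n^{1+o(1)}$ time we leave only $n/(\log n)^{1-o(1)}$ points unmatched. The exponent of $\log n$ is optimal for polynomial-time algorithms, unless the Exponential Time Hypothesis fails. We also obtain an approximation scheme for maximum plane matchings in arbitrary unit disk graphs.

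## 1 Introduction

A *plane matching* of a point set $P$ is a set of pairwise disjoint segments with endpoints in $P$. Its *bottleneck* is the length of its longest edge. For even $n=|P|$, let $\lambda^*$ be the minimum bottleneck of a plane perfect matching, and let $\lambda_\times$ be the minimum bottleneck of a perfect matching whose edges may cross. We ask how many points an efficient algorithm can match without crossings and without exceeding $\lambda^*$.

### 1.1 Previous Work

Abu-Affash, Carmi, Katz and Trabelsi [2] proved that computing $\lambda^*$ is NP-hard and admits no PTAS unless P = NP. They gave a $2\sqrt{10}$-approximation and showed that
$$\lambda^*\le 2\sqrt{10}\,\lambda_\times. \tag{1}$$

Chapter 5 of Biniaz's thesis [4], based on [1], gives up some edges in exchange for a smaller bottleneck; see Table 1. For the maximum plane matching problem in unit disk graphs, it gives approximation ratio $1/3$ in general, and asymptotically $2/5$ for connected graphs. We know of no better polynomial-time bounds.

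Adamaszek, Har-Peled and Wiese [3] approximate independent sets of polygons within a factor $1-\varepsilon$ in quasi-polynomial time. Their separator method also applies to plane matchings.

### 1.2 Our Results

For $0<\varepsilon<1$, we write $f(\varepsilon)$ for a quantity of the form $2^{O(\varepsilon^{-1}\log^4(2/\varepsilon))}$.

**Theorem 1.** *Given $P$ with $n$ even, a plane matching with at least $(1-\varepsilon)n/2$ edges and bottleneck at most $\lambda^*$ can be computed deterministically in $f(\varepsilon)\,n\log n$ time.*

For large $n$ we may take $\varepsilon=(\log\log n)^5/\log n$, which gives running time $n^{1+o(1)}$. This is essentially the best possible. The *Exponential Time Hypothesis* (ETH) implies that 3-SAT cannot be decided in time subexponential in the number of clauses [8].

**Theorem 2.** *Let $\delta>0$. Consider a polynomial-time algorithm that always returns a plane matching with bottleneck at most $1.05\lambda^*$.*

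1. *If it always leaves at most $n^{1-\delta}$ points unmatched, then P = NP.*
2. *If it always leaves at most $n/(\log n)^{1+\delta}$ points unmatched, then ETH fails.*

**Table 1.** Plane matchings with short edges.

| Reference | Time | Bottleneck | Size |
|---|---|---|---|
| [2] | $O(n^{1.5}\sqrt{\log n})$ | $2\sqrt{10}\,\lambda^*$ | $n/2$ |
| [1, 4] | $O(n\log^2 n)$ | $\lambda^*$ | $n/5$ |
| [1, 4] | $O(n\log n)$ | $(\sqrt2+\sqrt3)\lambda^*$ | $2n/5$ |
| Theorem 1, fixed $\varepsilon$ | $O(n\log n)$ | $\lambda^*$ | $(1-\varepsilon)n/2$ |
| Theorem 1 | $n^{1+o(1)}$ | $\lambda^*$ | $n/2-n/(\log n)^{1-o(1)}$ |

Our algorithm starts with the shifted grids of Hochbaum and Maass [7]. A grid block with many points can be matched almost perfectly by very short edges. Every other block has $O(\varepsilon^{-3})$ points, and there we use a version of the method of [3] whose exponent is nearly linear in $1/\varepsilon$. The lower bound follows Marx's approach to the optimality of approximation schemes [11], with gadgets designed for plane matchings.

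Section 2 proves a separator lemma. Section 3 treats unit disk graphs, Section 4 proves Theorem 1, and Section 5 proves Theorem 2.

## 2 Preliminaries

We work on a real RAM with the floor function. The disk graph $DG(\lambda,P)$ joins two points when their distance is at most $\lambda$, and $UDG(P)=DG(1,P)$.

**Theorem 3 (Lipton and Tarjan [10]).** *The vertices of a planar graph with $v$ vertices and nonnegative vertex weights can be partitioned into $A_1,A_2,X$ so that no edge joins $A_1$ to $A_2$, each $A_i$ has at most two thirds of the total weight, and $|X|\le\sqrt{8v}$.*

Let $Q$ be a set of $m\ge2$ points with distinct $x$-coordinates, lying in the interior of a closed axis-parallel box $B$. A *trapezoid* is a closed region, possibly a triangle, with the following boundary:

- its top and bottom lie on segments spanned by $Q$ or on sides of $B$;
- its left and right sides lie on vertical lines through points of $Q$ or on sides of $B$.

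There are at most $(m+2)^2\left(\binom m2+2\right)^2\le m^8$ trapezoids. The next lemma combines Theorem 3 with random sampling, as in [3, 5].

**Lemma 4.** *Let $0<\eta<1$ and $\rho=128\eta^{-1}\ln m$. For every plane matching $M$ of $Q$, there are a set $X$ of at most $8\rho$ trapezoids and a set $Y\subseteq M$ of at most $32\rho$ edges such that*

1. *at most $\eta|M|$ edges of $M\setminus Y$ meet $\bigcup X$, and*
2. *each connected component of $B\setminus\bigcup X$ contains at most $2|M|/3$ edges of $M$.*

*Proof.* Put $h=|M|$. We first choose $R\subseteq M$. If $h\le\rho^2$, let $R=M$.

Otherwise, put each edge in $R$ independently with probability $\rho^2/h$. Then $|R|\le2\rho^2$ with probability at least $1/2$. Call a trapezoid *heavy* if its interior meets more than $10(h/\rho^2)\ln m$ edges of $M$. The interior of a given heavy trapezoid avoids $R$ with probability at most $m^{-10}$. Since $m^8m^{-10}\le1/4$, we can fix $R$ so that $|R|\le2\rho^2$ and $R$ meets the interior of every heavy trapezoid.

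From each endpoint of $R$, draw vertical segments up and down until they reach $R$ or the boundary of $B$. This divides $B$ into at most $3|R|+1\le7\rho^2$ trapezoids. Join two of them if they share a boundary piece of positive length. The resulting graph is planar. Assign each edge of $M$ to one trapezoid containing its left endpoint, and weight each trapezoid by the number of edges assigned to it. Theorem 3 gives $A_1,A_2,X$ with $|X|\le8\rho$.

The trapezoids containing any given point induce a connected subgraph. Hence no point outside $\bigcup X$ lies in both of the closed sets $\bigcup A_1$ and $\bigcup A_2$. Each component of $B\setminus\bigcup X$ therefore lies in one of these sets and avoids the other. This proves the second property.

At most four edges of $M$ meet a trapezoid of the division without meeting its interior. Two may support its top and bottom. Any other one must end on a vertical side, and each vertical line contains at most one point of $Q$.

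If $h\le\rho^2$, then at most $4|X|\le32\rho$ edges meet $\bigcup X$, and we let $Y$ consist of them. Otherwise let $Y=\emptyset$. No trapezoid of $X$ is heavy, so the number of edges meeting $\bigcup X$ is at most
$$8\rho\left(\frac{10h\ln m}{\rho^2}+4\right)\le\frac{128\,h\ln m}{\rho}=\eta h. \qquad\square$$

## 3 Plane Matching in Unit Disk Graphs

### 3.1 Small Point Sets

**Lemma 5.** *Let $E$ be a set of segments spanned by $m\ge2$ points, and let $0<\delta<1$. A plane matching in $E$ of size at least $1-\delta$ times the maximum can be computed in $2^{O(\delta^{-1}\log^4m)}$ time.*

*Proof.* A shear preserves intersections, so we may assume that the $x$-coordinates are distinct. Put $D=\lceil\log_{3/2}m\rceil$ and $\eta=\delta/D$, and take $\rho$ from Lemma 4. We call Split$(E,D)$.

> **Algorithm 1: Split$(F,d)$**
>
> 1. If $d=0$, return $\emptyset$.
> 2. For every set $X$ of at most $8\rho$ trapezoids and every plane matching $Y\subseteq F$ with at most $32\rho$ edges:
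>    - Let $F'$ consist of the segments of $F$ that avoid $\bigcup X$ and all edges of $Y$.
>    - Let $F_1,\dots,F_t$ be the components of the intersection graph of $F'$.
>    - Form the candidate $Y\cup\bigcup_i\text{Split}(F_i,d-1)$.
> 3. Return a largest candidate.

*Planarity.* Segments in different components are disjoint from each other and from $Y$. By induction, every candidate is a plane matching.

*Size.* We claim that if $d\le D$ and $M\subseteq F$ is a plane matching with $|M|<(3/2)^d$, then Split$(F,d)$ returns at least $(1-d\eta)|M|$ edges. For $d=0$, the matching $M$ is empty.

For $d>0$, consider the sets $X,Y$ given by Lemma 4. The union of the segments of each $F_i$ is connected and avoids $\bigcup X$. Thus $|M\cap F_i|\le2|M|/3<(3/2)^{d-1}$. By induction, this candidate has size at least
$$|Y|+(1-(d-1)\eta)\sum_i|M\cap F_i|\ \ge\ (1-(d-1)\eta)(1-\eta)|M|\ \ge\ (1-d\eta)|M|.$$
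This proves the claim. Applying it with $d=D$ gives the required size.

*Time.* Each call makes $m^{O(\rho)}$ recursive calls. Since $D=O(\log m)$ and $\rho=O(\delta^{-1}\log^2m)$, the total time is $m^{O(\rho D)}=2^{O(\delta^{-1}\log^4m)}$. $\square$

### 3.2 Arbitrary Point Sets

Let $\nu(\lambda)$ be the maximum size of a plane matching in $DG(\lambda,P)$. For use in Section 4, we handle all $\lambda\in[1,13]$ with the same grids.

Put $k=\lceil4/\varepsilon\rceil$. For each *shift* $i\in\{0,\dots,k-1\}$, the horizontal and vertical lines with coordinates in $13(i+k\mathbb Z)$ divide the plane into half-open squares, called *blocks*. Divide each block into $c=(26k)^2$ half-open *cells* of side $1/2$. A block is *dense* if it contains more than $2c/\varepsilon$ points, and *sparse* otherwise.

> **Algorithm 2: Match$(\lambda)$**
>
> 1. For each shift, take the union of the following matchings.
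>    - In each cell of a dense block, pair consecutive points in lexicographic order, leaving at most one point unmatched.
>    - In each sparse block with at least two points, apply Lemma 5 with $\delta=\varepsilon/2$ to the segments of length at most $\lambda$ between its points.
> 2. Return the largest of these $k$ matchings.

**Lemma 6.** *For $\lambda\in[1,13]$, Match$(\lambda)$ returns a plane matching in $DG(\lambda,P)$ with at least $(1-\varepsilon)\nu(\lambda)$ edges. After $O(\varepsilon^{-1}n\log n)$ preprocessing that does not depend on $\lambda$, it takes $f(\varepsilon)\,n$ time.*

*Proof.* *Planarity and edge length.* The blocks of a shift are convex and pairwise disjoint, and so are the cells. The matching chosen in each cell or sparse block is plane. An edge inside a cell is shorter than $1\le\lambda$.

*Size.* Let $M$ be a maximum plane matching in $DG(\lambda,P)$. The values $\lfloor x/13\rfloor$ at the two ends of an edge differ by at most one, and the same holds for $\lfloor y/13\rfloor$. Hence the two ends lie in different blocks for at most two shifts. For some shift, therefore, at least $(1-\varepsilon/2)|M|$ edges of $M$ lie inside blocks.

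In a sparse block, Lemma 5 finds at least $1-\varepsilon/2$ times as many edges as $M$ has there. In a dense block with $m$ points, $M$ has at most $m/2$ edges, while the algorithm finds at least
$$\frac{m-c}{2}\ge\Bigl(1-\frac\varepsilon2\Bigr)\frac m2 .$$
So the output has at least $(1-\varepsilon/2)^2|M|\ge(1-\varepsilon)|M|$ edges.

*Time.* For each shift, the preprocessing sorts the points by block, then by cell, then lexicographically. There are at most $kn$ nonempty sparse blocks over all shifts, and each has $O(\varepsilon^{-3})$ points. By Lemma 5, each takes $f(\varepsilon)$ time. $\square$

Taking $\lambda=1$ improves the ratios $1/3$ and $2/5$ of [1, 4].

**Theorem 7.** *For every set $P$ of $n$ points, a plane matching in $UDG(P)$ of size at least $1-\varepsilon$ times the maximum can be computed in $O(\varepsilon^{-1}n\log n)+f(\varepsilon)\,n$ time.*

## 4 Approximating Bottleneck Plane Perfect Matching

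We first locate $\lambda^*$ up to a constant factor. The lower estimate comes from [1, 4].

**Lemma 8.** *A number $\lambda_0$ with $\lambda_0\le\lambda^*\le13\lambda_0$ can be computed in $O(n\log n)$ time.*

*Proof.* Let $\lambda_0$ be the least $\lambda$ for which all components of $DG(\lambda,P)$ have even size. We find it in $O(n\log n)$ time by inserting the edges of a Euclidean minimum spanning tree in order of length. Since $DG(\lambda^*,P)$ has a perfect matching, $\lambda_0\le\lambda^*$.

Take a rooted spanning tree of each component of $DG(\lambda_0,P)$. Match a deepest leaf to a sibling if it has one, and to its parent otherwise. Deleting this pair leaves a tree of even size or nothing, so we can repeat. Hence $\lambda_\times\le2\lambda_0$. By (1), $\lambda^*\le4\sqrt{10}\,\lambda_0<13\lambda_0$. $\square$

*Proof of Theorem 1.* Scale $P$ so that $\lambda_0=1$. Let $\Lambda$ consist of $1$ and all distances in $[1,13]$ between two points that share a sparse block in some shift. Then $|\Lambda|=O(\varepsilon^{-4}n)$. Call $\lambda\in\Lambda$ *good* if Match$(\lambda)$ returns at least $(1-\varepsilon)n/2$ edges.

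Let $\lambda'$ be the largest element of $\Lambda$ that is at most $\lambda^*$. The calls Match$(\lambda')$ and Match$(\lambda^*)$ use the same segments in every sparse block, so they return the same matching. By Lemma 6, $\lambda'$ is good. Every larger element of $\Lambda$ exceeds $\lambda^*$ and is good as well.

Binary search finds a good element $\lambda$ that is either the smallest element of $\Lambda$ or has a predecessor that is not good. This does not require goodness to be monotone. All elements from $\lambda'$ onward are good, so $\lambda\le\lambda'\le\lambda^*$. We return Match$(\lambda)$. Sorting $\Lambda$ and making $O(\log|\Lambda|)$ calls takes $f(\varepsilon)\,n\log n$ time. $\square$

## 5 Lower Bounds

We use Dinur's quasi-linear PCP theorem, followed by the degree reduction of Papadimitriou and Yannakakis.

**Theorem 9 ([6, 12]).** *There are constants $\gamma>0$ and $b$ for which the following holds. A 3-CNF formula $\varphi$ with $\ell$ clauses can be transformed in polynomial time into a 3-CNF formula $\psi$ with $N\le\ell(\log\ell)^{O(1)}$ clauses, in which each variable occurs at most $b$ times. If $\varphi$ is satisfiable, then so is $\psi$. Otherwise every assignment violates at least $\gamma N$ clauses of $\psi$.*

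### 5.1 The Construction

**Lemma 10.** *From such a formula $\psi$, a set $Q$ of $O(N^2)$ points with the following properties can be computed in polynomial time.*

1. *Every distance in $Q$ is at most $0.98$ or greater than $1.05$.*
2. *If $\psi$ is satisfiable, then $UDG(Q)$ has a plane perfect matching.*
3. *If a plane matching in $UDG(Q)$ leaves $u$ points unmatched, then some assignment violates at most $Cu$ clauses of $\psi$, where $C$ is a constant.*

*Proof.* **Step 1: a planar formula.** Draw the variable–clause incidence graph of $\psi$ in an $O(N)\times O(N)$ grid. Its vertices are boxes of constant size, and its edges are grid paths that meet only in transversal crossings.

Lichtenstein's crossover [9] is a planar 3-CNF formula of constant size with four variables $\alpha,\beta,\alpha',\beta'$, in this order, on its outer face. An assignment to these four extends to a satisfying assignment exactly when $\alpha=\alpha'$ and $\beta=\beta'$. Put a copy at each crossing. Along each edge of the drawing, pass the value of the variable from one copy to the next by two clauses expressing equality.

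The resulting formula $\psi'$ has bounded degree and a plane drawing in an $O(N)\times O(N)$ grid. It is satisfiable if $\psi$ is. Each added clause serves at most two edges of the original drawing. So an assignment violating $v$ clauses of $\psi'$ violates at most $2v$ clauses of $\psi$. By repeating literals, we give every clause of $\psi'$ exactly three.

**Step 2: links.** We now build a graph $G$. A *tee* has vertices $p,q,r,s$ and edges $pq,qr,qs,rs$, where $pq$ crosses $rs$. One further edge leaves each vertex, in the cyclic order $p,r,q,s$. A matching of $G$ is *valid* if it never uses both crossing edges of a tee.

A *link* consists of a tee $p,q,r,s$, its mirror image $p',q',r',s'$, and two paths $pwp'$ and $rzr'$. Its *ports* are $q,s,q',s'$. A port is *external* in a matching if it is matched by its edge leaving the link.

Suppose that a valid matching covers all vertices of a link. If it contains $wp'$ and $zr'$, then it must contain $pq$ and then $rs$, which is forbidden. By symmetry, $w$ and $z$ are matched into different tees. In the tee that receives $z$, say the unprimed one, $pq$ is used and $s$ is external. In the other tee, $r'$ is matched to either one of $q',s'$, and the remaining one is external. We conclude:

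> $(*)$ Exactly one of $q,s$ and exactly one of $q',s'$ are external, and $q,q'$ are not both external. All three such patterns can be realized.

Replace each edge of the incidence graph of $\psi'$ by a link, with $q,s$ facing the variable and $q',s'$ facing the clause. Give all links the same orientation, so that the two kinds of ports alternate around each variable and each clause.

**Step 3: variables and clauses.** Let $q_1,s_1,\dots,q_d,s_d$ be the ports around a variable, with indices taken cyclically. Join $s_j$ to $q_{j+1}$ by a path of two edges if occurrences $j$ and $j+1$ have the same sign, and by one edge otherwise.

Suppose that these paths and links are covered. A two-edge path makes exactly one of its ends external. A single edge makes both ends external or neither. By $(*)$, exactly two patterns remain, one for each truth value of the variable, in which *$q_j$ is external if and only if its literal is false*. Both patterns can be realized on the joining paths.

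For a clause, take a hexagon $x_1y_1x_2y_2x_3y_3$ and a center $o$ adjacent to $x_1,x_2,x_3$. Join $x_j$ to $q'_j$ and $y_j$ to $s'_j$, the ports of its $j$th link.

Suppose that these seven vertices and the three links are covered, and that $a$ of the ports $q'_j$ are external. Then $3-a$ of the vertices $x_j$ must be matched to exactly $1+a$ of the vertices $y_1,y_2,y_3,o$. Thus $a=1$. By $(*)$, the port $q$ of that link is not external, so its literal is true.

Conversely, if $q'_1,s'_2,s'_3$ are external, then $y_1x_2$ and $ox_3$ cover the remaining four vertices. The other two choices are symmetric.

If $\psi'$ is satisfiable, choosing one true literal in each clause therefore gives a valid perfect matching of $G$.

Now suppose that a valid matching misses $v$ vertices of $G$. Call a variable *intact* if its links and joining paths are covered. Give each intact variable the value described above, and set the others arbitrarily. A clause is satisfied whenever its variables are intact and its seven vertices are covered. Degrees are bounded, so only $O(v)$ clauses of $\psi'$ are violated.

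**Step 4: the points.** Contracting each tee turns $G$ into a plane graph of maximum degree four. All gadgets have bounded size. After refining the grid by a constant factor, we can therefore draw this graph orthogonally with total edge length $O(N^2)$. Scale the drawing by $100$.

Replace each contracted tee by a suitably rotated or reflected translate of
$$q=(0,0),\quad p=(0,-0.98),\quad r=(-0.49,-0.05),\quad s=(0.49,-0.05),$$
with the outgoing edges directed up, down, left and right, respectively. The four edges of the tee have length at most $0.98$, and $pq$ crosses $rs$. The two non-edges have length $\sqrt{1.105}>1.05$.

Place a point at every other vertex and at every bend. Subdivide each straight piece into equal parts of length between $0.9$ and $0.98$. Each piece is longer than $90$, so the number of parts can be chosen odd or even. We choose these parities so that every edge outside the tees becomes a path with an odd number of edges. Let $Q$ be the resulting set of $O(N^2)$ points.

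Near a tee, the closest remaining non-adjacent pairs consist of $r$ or $s$ and the first point above $q$. Their distance is at least $\sqrt{0.49^2+0.95^2}>1.06$. All other non-adjacent pairs are at distance at least $0.9\sqrt2$. This proves the first property. It also shows that $UDG(Q)$ is exactly the subdivided graph, and its only crossings are those in the tees.

A valid perfect matching of $G$ extends along the odd paths to a plane perfect matching of $Q$. This proves the second property.

Finally, let $M$ be a plane matching in $UDG(Q)$ that misses $u$ points. If all interior points of an odd path are covered, then $M$ contains both end edges of the path or neither. Take the tee edges of $M$, together with the edges of $G$ whose paths have both end edges in $M$. They form a valid matching of $G$ that misses at most $2u$ vertices. Steps 3 and 1 now give the third property. $\square$

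### 5.2 Proof of Theorem 2

Given $\varphi$, construct $\psi$ and $Q$. We may assume that $N$ is large, since otherwise $\psi$ can be decided by brute force. Let $P$ consist of an even number $t$ of translates of $Q$, at mutual distance greater than $2$, so that $n=t|Q|$.

Run the assumed algorithm on $P$. Accept if its output lies in $UDG(P)$ and leaves fewer than $\gamma N/C$ points of some copy unmatched. By Lemma 10 and Theorem 9, we never accept an unsatisfiable formula.

Suppose that $\varphi$ is satisfiable. Then $\lambda^*\le0.98$, so every output edge has length at most $1.05\cdot0.98<1.05$. By Lemma 10, the output lies in $UDG(P)$. It remains to choose $t$.

For the first statement, take $t=2|Q|^{\lceil1/\delta\rceil}$. Then $n^{1-\delta}<t$, so some copy is perfectly matched and we accept. This decides 3-SAT in polynomial time.

For the second statement, put $\theta=1/(1+\delta/2)$ and $t=2^{\lceil N^\theta\rceil}$. Since $\theta(1+\delta)>1$, some copy has at most
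$$\frac{|Q|}{(\log n)^{1+\delta}}=O\bigl(N^{2-\theta(1+\delta)}\bigr)=o(N)$$
unmatched points, and we accept. Since $\theta<1$, the running time is $2^{O(N^\theta)}=2^{o(\ell)}$, contradicting ETH. $\square$

## 6 Conclusions

We raised the size of an efficiently computable plane matching with bottleneck at most $\lambda^*$ from $n/5$ to $n/2-o(n)$. Under ETH, the least number of unmatched points that can be guaranteed in polynomial time is $n/(\log n)^{1\pm o(1)}$.

Our method does not produce a perfect matching, so it does not improve the factor $2\sqrt{10}$ of [2]. Two questions remain open:

- What is the best approximation ratio when every point must be matched?
- Can the factor $\log^4(2/\varepsilon)$ be removed from the exponent of $f(\varepsilon)$?
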